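# Energy-transfer rate in a widely separated double-quantum-well system, from zero drift to the plasma instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the energy-transfer rate between two Coulomb-coupled quantum wells analytically at large separation $d$, for arbitrary densities, arbitrary nonzero temperatures, and every drift velocity at which the system is stable. The full finite-temperature random-phase approximation is used. We show that the plasma instability sets in at $v_c\simeq(8\pi nTd)^{1/4}$ in effective atomic units, and we determine $v_c$ with an error that vanishes as $d\to\infty$. Below the threshold the rate follows an explicit $d^{-5}$ law. Plasmons contribute only $O(e^{-c\sqrt d})$, except exponentially close to $v_c$, where the rate diverges. The reversal of the energy flow occurs at a drift that stays bounded as $d$ grows, and is unrelated to the instability. At larger drifts, self-heating locks the temperature of identical layers to $T\simeq v^4/8\pi nd$.

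## I. INTRODUCTION

Two electron layers that exchange no particles can still exchange momentum and energy through their charge fluctuations. The first effect is Coulomb drag [1]. The second, discussed for quantum wells by Price [2], is the electrostatic part of near-field heat transfer [3]. Senger and Tanatar [4] evaluated the energy-transfer rate numerically in the random-phase approximation (RPA), with one layer drifting. They found a large enhancement by dynamic screening, which they attributed to plasmons. They also found that drift can reverse the energy flow, and expected this to reflect the onset of a plasma instability, which they did not locate.

Analytic results have since been obtained for degenerate layers at rest by Kamenev [5] and by Wise, Basko, and Hekking [6], who found a $d^{-5}$ law in the clean case. Levchenko, Li, and Andreev [7] treated the hydrodynamic regime. Peng and Wang [8] computed the drift-induced reversal in graphene. Drift instabilities have been studied in several solid-state plasmas [9–11], and Hu and Flensberg [12] predicted a rise of the drag just below the threshold. For sliding Drude metals, Oue, Pendry, and Silveirinha [13] estimated the threshold and found that the friction diverges there. To our knowledge, neither the large-separation threshold nor the rate up to that threshold has been derived for the electron gas of Ref. [4].

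In this paper we derive both, with controlled errors. The threshold is fixed by a balance of Landau damping and gain, a mechanism familiar from plasma physics [14] and proposed for bilayers in Ref. [11]. The difficulty is that both rates are exponentially small, while the screening function nearly vanishes along the plasmon branches. We overcome it with a uniform bound on the response of one layer, which isolates a single dangerous resonance. As a final point we find the steady state beyond the nominal threshold.

## II. MODEL

We consider two infinite square wells of width $w$, with centers a distance $d$ apart and only the lowest subbands occupied. Layer $i$ has density $n_i$ and temperature $T_i>0$, and the relative drift velocity is $v$. We set $\hbar=k_B=m^\star=e^2/\epsilon_0=1$ and let $d\to\infty$. The positive constants $c,C$ may change from line to line. They and all error terms are uniform in $v$, and in $n_i,T_i$ on compact subsets of $(0,\infty)$.

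The intralayer interaction $V$ and interlayer interaction $V_{12}$ satisfy

$$V=\frac{2\pi}{q}\left[1-\beta q+O(q^2)\right],\qquad x\equiv\frac{V_{12}}{V}=e^{-qd}\phi(q).\tag{1}$$

Here $\beta=(1/3-5/4\pi^2)w$ and $V\le2\pi/q$. The ratio of form factors $\phi$ is smooth and independent of $d$, with $1\le\phi\le e^{2qw}$.

A fluctuation of wave number $q$ has phase velocities $u_1,u_2$ in the rest frames of the layers, with $u_1-u_2=v\cos\theta$. The heat absorbed by layer 1 per unit area and time is

$$P_1=\frac1{8\pi^2}\int_0^\infty q^2dq\left\langle\int du_1\,\tau\,\Theta_1\right\rangle,\qquad\Theta_1=qu_1\left[n_B\!\left(\frac{qu_2}{T_2}\right)-n_B\!\left(\frac{qu_1}{T_1}\right)\right].\tag{2}$$

The brackets average over $\theta$, $n_B$ is the Bose function, and $\tau=4|W_{12}|^2\,\mathrm{Im}\chi_1\,\mathrm{Im}\chi_2$, with $W_{12}$ the dynamically screened interlayer interaction. Up to the overall sign convention, this is Eq. (2) of Ref. [4]. Interchanging the labels gives $P_2$.

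We define $Y_i=1/\chi_i(q,u_i)$, $A_i=1-Y_i/V$ and $r_i=1/A_i$. Then

$$\tau=\frac{4x^2\,\mathrm{Im}A_1\,\mathrm{Im}A_2}{|D|^2}=\frac{4x^2\,\mathrm{Im}\,r_1\,\mathrm{Im}\,r_2}{|1-x^2r_1r_2|^2},\qquad D=A_1A_2-x^2,\tag{3}$$

and the collective modes are the zeros of $D$.

For one layer the Lindhard function is

$$\chi(q,u)=\frac1q\int dp\,\frac{f(p-q/2)-f(p+q/2)}{u-p},\qquad f(p)=\int\frac{dp'/2\pi^2}{1+\zeta^{-1}e^{(p^2+p'^2)/2T}},\tag{4}$$

where $\mathrm{Im}\,u>0$ and $\zeta=e^{\mu/T}=e^{\pi n/T}-1$. We need four of its properties.

*Signs.* The numerator in Eq. (4) is odd in $p$ and positive for $p>0$. Hence, in the closed upper half-plane, $\mathrm{Im}\,r$ has the sign of $\mathrm{Re}\,u$, and $0<r<1$ on the imaginary axis. It follows that $D$ has no zeros there when $v=0$, and that a real zero requires $u_1u_2<0$.

We define $v_c$ as the smallest drift at which $D$ has a real zero. Since $r\to0$ at infinity, zeros can enter the upper half-plane only through the real axis. The system is therefore stable for $v<v_c$.

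For $u_1u_2<0$ the integrand $\tau\Theta_1$ is positive. For $u_1u_2>0$ we have $|\Theta_1|\le T_1+T_2u_1/u_2$ and $0<\tau\le1$, because $1-\tau=|1-x^2r_1r_2^*|^2/|1-x^2r_1r_2|^2$. In all cases

$$|\Theta_1|\le q|u_1|+T_1+T_2|u_1/u_2|.\tag{5}$$

*Large phase velocity.* The function $f$ is analytic, with Gaussian decay, in a strip about the real axis. Shifting the contour downward continues $\chi$, and hence $Y$, to $\mathrm{Im}\,u\ge-h$ for some $h>0$. Expanding the denominator for $q\le1$ and $|u|\to\infty$ gives

$$Y=\frac{u^2-3\overline E-q^2/4}{n}+O(u^{-2}),\tag{6}$$

and this may be differentiated in $u$ and $q$. Overbars denote averages of the kinetic energy $E$ over the electrons. At $q=0$ the remainder is $(9\overline E^{\,2}-\frac{15}2\overline{E^2})/nu^2+O(u^{-4})$.

*Landau damping.* We can write $f(p)=\psi(e^{-p^2/2T})$, where $\psi$ is smooth on $[0,1]$, $\psi'>0$, and $\psi'(0)=\zeta\sqrt{2\pi T}/2\pi^2$. For real $u$, Eq. (4) then gives

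$$g(q,u)\equiv\frac{\mathrm{Im}\,Y}{u}=|Y|^2\,\frac{\zeta\,\vartheta}{\sqrt{2\pi T}}\;e^{-(u^2+q^2/4)/2T}\,\frac{\sinh(qu/2T)}{qu/2T}.\tag{7}$$

Here $\vartheta$ is the mean of $\psi'/\psi'(0)$ between the arguments $e^{-(u\pm q/2)^2/2T}$. It is bounded above and below, has bounded derivatives, and tends to 1 as $|u|\to\infty$. For $q\le1$, therefore, $g$ and $\partial_qg$ are $O(e^{-cu^2})$, and

$$g\ge c(1+u^4)e^{-u^2/2T},\qquad\partial_u\ln g=-\frac uT+O(1),\qquad\partial_q\ln g=O(1+|u|).\tag{8}$$

We abbreviate $g(0,u)$ by $g(u)$.

*A uniform bound.* Let $U_i=(8\pi n_iT_id)^{1/4}$. For each $\epsilon>0$ there is a constant $C$ such that, for all $q>0$ and real $u$,

$$|r_i(q,u)|\le C\exp\left[2(1+\epsilon)\,qd\,(u/U_i)^4\right].\tag{9}$$

The right-hand side is in fact independent of $d$. To prove Eq. (9), first let $q$ be bounded away from zero. Then $V\chi\to0$ as $q+|u|\to\infty$, and $1-V\chi$ never vanishes, so $r$ is bounded.

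For small $q$, Eq. (6) gives $\mathrm{Re}A=1-(qu^2/2\pi n)[1+O(q)]+O(q)$. Given a small $\epsilon'$, either $|A|\ge\epsilon'$ and $r$ is again bounded, or $|qu^2/2\pi n-1|\le2\epsilon'$. In the second case Eq. (8) gives $|A|\ge|\mathrm{Im}A|\ge ce^{-u^2/2T}$, while $u^2/2T\le qu^4/[4\pi nT(1-2\epsilon')]$. This proves Eq. (9).

## III. RESULTS AND DISCUSSION

Our main results are the following three statements, valid for all sufficiently large $d$.

**(A)** The threshold is

$$v_c=\min_{i=1,2}\left[U_i+\frac{T_i}{2U_i}(K_i+1)\right]+o(d^{-1/4}),\tag{10}$$

where, with $j$ denoting the other layer,

$$K_i=\ln\frac{2\zeta_iU_i^6}{\sqrt{2\pi}\,n_i^2\,T_i^{3/2}\,g_j(0)}+\frac{3\overline E_i-2\pi n_i\beta}{2T_i}.\tag{11}$$

For every $v>v_c$ there is an exponentially growing mode.

**(B)** For all $0\le v<v_c$,

$$P_1=\frac{1}{960\,d^5}\left[\mathcal P_1(v)+O\!\left(\frac1{(1+v)d}\right)\right]+O\!\left(e^{-c\sqrt d}\left[1+\frac1{v_c-v}\right]\right),\tag{12}$$

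$$\mathcal P_1(v)=\left\langle\int du_1\;g_1(u_1)\,g_2(u_2)\;u_1\,(T_2u_1-T_1u_2)\right\rangle.\tag{13}$$

The entire contribution of the collective modes is contained in the last term of Eq. (12).

**(C)** Both $P_1$ and $P_2$ tend to $+\infty$ as the threshold is approached.

We discuss these statements first and then derive them.

At zero drift, $\mathcal P_1=(T_2-T_1)\int u^2g_1g_2\,du$. For identical degenerate layers $g=(\pi/v_F)(1-u^2/v_F^2)^{1/2}$, which gives $P_1=\pi^2v_F(T_2-T_1)/3600d^5$. This agrees with the clean result of Ref. [6]. Equation (13) extends it to any degeneracy, density ratio and drift.

In the nonlinear regime the large-drift limit can be found in closed form. The function $Y(0,u)-(u^2-3\overline E)/n$ is analytic and decaying in the upper half-plane, so it equals $\pi^{-1}\int dp\,p\,g(p)/(p-u)$. We evaluate this at $u=0$, where $Y=-\mu'\equiv-\partial\mu/\partial n$, and at $u\to\infty$:

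$$\int g\,du=\pi\left(\frac{3\overline E}{n}-\mu'\right),\qquad\int u^2g\,du=\frac\pi n\left(\tfrac{15}2\overline{E^2}-9\overline E^{\,2}\right).\tag{14}$$

For large $v$ the angular average becomes $(\pi v)^{-1}\int du_2$. The term proportional to $T_1$ then drops out because $g$ is even, leaving

$$\mathcal P_1=\frac{\pi T_2}{n_1v}\left(\tfrac{15}2\overline{E_1^2}-9\overline E_1^{\,2}\right)\left(\frac{3\overline E_2}{n_2}-\mu_2'\right)+O(v^{-3}).\tag{15}$$

This is positive, and so is $\mathcal P_2$: at large drift, friction heats both layers. For $T_1>T_2$ the sign of $P_1$ therefore changes at a drift that remains bounded as $d\to\infty$, whereas $v_c$ grows as $d^{1/4}$. In this limit the reversal found in Ref. [4] is not a precursor of the instability.

A large enhancement by dynamic screening does not require plasmons either. Static screening replaces $g$ in Eq. (13) by $\mu'^2|\mathrm{Im}\chi/u|$, and the two moments in Eq. (14) by $\pi\mu'$ and $\pi n\mu'^2$. At large drift, the ratio of the dynamically to the statically screened rate is thus $1/8$ for degenerate layers and $12$ for nondegenerate ones. All of it comes from the particle-hole continuum.

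For mismatched layers, the instability begins in the plasmon of the layer with the smaller product $nT$. The Doppler shift brings this plasmon to a small negative frequency in the other layer, whose continuum then amplifies it. The threshold lies far below the long-wavelength two-stream value, which is of order the acoustic-plasmon velocity and grows as $d^{1/2}$. For thin, identical, nondegenerate layers, Eq. (11) reduces to $K=\ln(2U_1^6/T^3)+3/2$.

We now turn to the derivation. Let $U=\min U_i$, fix small constants $\epsilon$, $q_0$ and $\delta\le q_0$, and assume $v\le(1+\epsilon)U$. We divide the integration domain into five regions.

*Region 1: $q>q_0$.* Here $r_i$ is bounded and $x^2\le e^{-qd}$, so $D\ne0$. Equation (4) gives $|\mathrm{Im}\,r|\le C\min(1,|u|)e^{-c(|u|-q/2)^2}$. With Eq. (5), the contribution to $P_1$ is $O(e^{-cd})$.

*Region 2: $\eta\equiv(1+u_1^2+u_2^2)(q+1/d)\le\delta$.* We have $|Y_i/V|\le Cq(1+u_i^2)$ and $q/(1-x^2)\le C(q+1/d)$. Hence $D=(1-x^2)[1+O(\eta)]$, and the region contains no collective mode. Moreover,

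$$\frac{4x^2}{V^2|D|^2}=\frac{q^2\,[1+O(\eta)]}{4\pi^2\sinh^2qd},\qquad u_1u_2\Theta_1=u_1(T_2u_1-T_1u_2)+O\!\left(q^2(u_1^2+u_2^2)^2\right).\tag{16}$$

We replace $g_i(q,u)$ by $g_i(u)$, with error $O(qe^{-cu^2})$, and extend the leading integrand to the whole domain. The extension costs $O(e^{-c\sqrt d})$, since $\eta>\delta$ implies $qd+u_1^2+u_2^2\ge c\sqrt d$. The two relations

$$\int_0^\infty\frac{y^4\,dy}{\sinh^2y}=\frac{\pi^4}{30},\qquad\left\langle\int du_1\,e^{-c(u_1^2+u_2^2)}\right\rangle\le\frac C{1+v}$$

then give the first term of Eq. (12) and its error.

In the remaining three regions $q\le q_0$ and $\eta>\delta$.

*Region 3: $|u_1|+|u_2|\ge(1+2\epsilon)U$.* Since $|u_1-u_2|\le(1+\epsilon)U$, the two velocities have the same sign, say positive, and both are at least $\epsilon U/2$. Thus $D\neq0$, $\tau\le1$ and $|\Theta_1|\le C$. By Eq. (7) we can choose $\alpha=e^{-c\sqrt d}$ so that $|\mathrm{Im}A_1\,\mathrm{Im}A_2|$ and its integral over $u_1$ are both below $\alpha^5$.

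At fixed $q$ and $\theta$, Eq. (6) shows that each $\mathrm{Re}A_i$ decreases with $u_1$ at a rate of at least $cq$. The same holds for $H=\mathrm{Re}A_1-x^2/\mathrm{Re}A_2$ on each side of its possible pole. The set where $|H|\le\alpha$ or $|\mathrm{Re}A_2|\le\alpha$ therefore has length at most $C\alpha/q$. Outside this set,

$$|D|\ge|H\,\mathrm{Re}A_2|-\alpha^5\ge\alpha^2/2.$$

It follows that $\int\tau\,du_1\le C\alpha/q$, and the region contributes $O(e^{-c\sqrt d})$.

In the last two regions $|u_1|+|u_2|<(1+2\epsilon)U$, so that $\eta>\delta$ forces $q\ge c/\sqrt d$. Region 5 consists of the points where, for one of the layers, $|u_i|>(1-\epsilon)U$ and $|A_i|<1/2$. Region 4 is the rest.

*Region 4.* If both $|u_i|\le(1-\epsilon)U$, then

$$u_1^4+u_2^4\le\left[(1-\epsilon)^4+(3\epsilon)^4\right]U^4\le(1-3\epsilon)U^4.$$

Otherwise one layer has $|r_i|\le2$ and the other has $|u_j|<3\epsilon U$. In both cases Eq. (9) gives

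$$x^2|r_1r_2|\le Ce^{-cqd}\le e^{-c\sqrt d}.\tag{17}$$

Hence $D\ne0$ and $|\tau|\le16x^2|\mathrm{Im}\,r_1\,\mathrm{Im}\,r_2|$. For $q\le q_0$ we have $|\mathrm{Im}\,r|\le C\min(1,|u|)|r|$, which cancels the pole in Eq. (5). The contribution is again $O(e^{-c\sqrt d})$.

*Region 5.* All real zeros of $D$ must lie here. Suppose that the resonant layer is layer 1; the other case is treated identically. By the symmetry $u_i\to-u_i$ we may put $u_1=s>0$ and $u_2=-t$, so that $v\cos\theta=s+t$. The region is contained in the box

$$(1-\epsilon)U\le s\le(1+2\epsilon)U,\qquad|t|\le3\epsilon U,\qquad\tfrac13\le\frac{qs^2}{2\pi n_1}\le2.\tag{18}$$

In this box $q$ is of order $d^{-1/2}$, $x^2\le e^{-c\sqrt d}$, and $|A_2-1|\le1/2$. We write $D=A_2G$ with $G=A_1-x^2r_2$. Then

$$\mathrm{Im}\,G=\gamma-\ell,\qquad\tau=-\frac{4\ell\gamma}{|G|^2},\qquad\ell=\frac{s\,g_1(q,s)}V,\qquad\gamma=\frac{x^2|r_2|^2\,t\,g_2(q,t)}V.\tag{19}$$

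The quantity $\ell$ is the Landau damping of the plasmon. For $t>0$, $\gamma$ is its gain.

By Eq. (6), $\partial_q\mathrm{Re}\,G=-(s^2/2\pi n_1)[1+o(1)]$ and $\partial_s\mathrm{Re}\,G<0$. Therefore $\mathrm{Re}\,G$ vanishes at a single wave number, which decreases with $s$:

$$q_*(s,t)=\frac{2\pi n_1}{s^2}\left[1+\frac{3\overline E_1-2\pi n_1\beta}{s^2}+O(s^{-4})\right].\tag{20}$$

For $t>0$ let $M(s,t)=\ln(\gamma/\ell)$, evaluated at $q=q_*$. The real zeros of $D$ are exactly the solutions of $M=0$. Equation (8) gives

$$\partial_q\ln\ell=O(\sqrt d),\qquad\partial_q\ln|\gamma|=-2d+O(\sqrt d).\tag{21}$$

Since $\partial_sq_*<0$, it follows from Eqs. (8) and (21) that

$$\partial_sM\ge s/T_1-C\ge1.\tag{22}$$

Inserting Eqs. (7) and (20), and using $q_*s\to0$, we find uniformly in the box

$$M=\frac{s^4-U_1^4}{2T_1s^2}-\frac{U_1^4}{s^4}\,\frac{3\overline E_1-2\pi n_1\beta}{2T_1}+\ln\frac{\sqrt{2\pi T_1}\,n_1^2\,|r_2|^2\,t\,g_2(q_*,t)}{\zeta_1s^5}+o(1).\tag{23}$$

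We can now locate the threshold. The product $|r_2|^2tg_2$ is bounded, so $M<0$ whenever $s\le U_1$. Any zero with $s+t\le U_1+C\ln d/U_1$ can thus be written as

$$s=U_1+\frac{T_1\xi}{2U_1},\qquad t=\frac{T_1\lambda}{2U_1},$$

with $\xi$ and $\lambda$ positive and $O(\ln d)$. In this range Eq. (23) becomes

$$M=\xi+\ln\lambda-K_1+o(1).\tag{24}$$

On the curve $M=0$ we have $\xi+\lambda=K_1+\lambda-\ln\lambda+o(1)\ge K_1+1+o(1)$. The bound is reached at $\lambda=1$, where $M$ changes sign as $\xi$ passes through $K_1+o(1)$. Minimizing $s+t$ over the boxes of both layers gives Eq. (10). In particular $v_c<(1+\epsilon)U$, so our assumption on $v$ covers the whole stable range.

For $v>v_c$, start from a zero with $s+t=v_c$ and increase $s$ slightly, keeping $s+t\le v$. By Eq. (22), $\gamma>\ell$ at $q_*$. The function

$$G(z)=A_1(q_*,z)-x^2r_2(q_*,z-s-t)$$

is analytic for $|z-s|\le h$, with derivative $-(2/s)[1+o(1)]$ there. Its value $G(s)=i(\gamma-\ell)$ is exponentially small. Rouché's theorem gives a zero at

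$$z=s+\tfrac i2\,s(\gamma-\ell)[1+o(1)],$$

which lies in the upper half-plane. This completes the proof of (A).

For $v<v_c$, let $\Delta=\min(1,v_c-v)$. At fixed $t>0$, $M$ is negative at the lower edge of the box and has no zero for $s+t<v_c$. Equation (22) then gives $M\le-\Delta$ for $s+t\le v$. By Eq. (21), throughout $|q-q_*|\le\Delta/8d$ we have $\gamma/\ell\le e^{-\Delta/2}$, and $\ell$ is comparable to its value $\ell_*$ at $q_*$. Thus $|\mathrm{Im}\,G|\ge c\Delta\ell_*$ on this interval. Since also $|\mathrm{Re}\,G|\ge|q-q_*|$ in the whole box,

$$\int|\tau|\,dq\le C\sup|\gamma|\left[\int\frac{\ell_*\,dy}{y^2+\Delta^2\ell_*^2}+\int_{|y|>\Delta/8d}\frac{dy}{y^2}\right]\le\frac{|t|\,e^{-c\sqrt d}}{\Delta}.\tag{25}$$

For $t<0$ we have $|\mathrm{Im}\,G|\ge\ell$, and the same bound holds with $\Delta=1$. The factor $|t|$ cancels the pole in Eq. (5), and the remaining integrations give only powers of $d$. This proves (B). It also shows that the only part of $P_1$ that can become large is the positive part, from $u_1u_2<0$.

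To prove (C), let the parameters approach, from the stable side, a point at which $D$ has a real zero. At that zero, the Jacobian of $(\mathrm{Re}D,\mathrm{Im}D)$ with respect to $(q,u_1,\theta)$ has rank at most one. Otherwise the implicit function theorem would produce real zeros at nearby stable parameters. In suitable linear coordinates centered on the zero, therefore,

$$|D|\le C\left(|y_1|+y_2^2+y_3^2\right).$$

The numerator of $\tau\Theta_i$ is strictly positive there, and $\int d^3y\,(|y_1|+y_2^2+y_3^2)^{-2}$ diverges at the origin. Fatou's lemma gives $P_i\to+\infty$.

Finally, we consider drifts above the threshold that belongs to the lattice temperature $T_L$. Take identical layers at a common temperature $T$, so that $P_1=P_2=P(v,T)$, and neglect other sources of heat. Each layer loses heat to the lattice at a rate $\Sigma(T)$, assumed continuous, independent of $d$, and positive for $T>T_L$. Let $d\to\infty$ with $T_*=v^4/8\pi nd>T_L$ fixed.

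We claim that the balance equation $P=\Sigma$ has a solution with no growing mode. Moreover, every such solution in a fixed compact temperature range obeys

$$0<v_c(T)-v=O(e^{-c\sqrt d}),\qquad T=\frac{v^4}{8\pi nd}\left[1+O\!\left(\frac{\ln d}{\sqrt d}\right)\right].\tag{26}$$

For existence, let $T_c$ be the largest temperature below $2T_*$ at which $D$ has a real zero. It exists because the boxes (18) are compact, and $T_c\to T_*$ by Eq. (10). On $(T_c,2T_*]$ the function $P$ is continuous, since the estimates above dominate the integrand locally. The tails converge uniformly by the argument of Region 3, applied to $|u_1|>L$ with $\alpha=e^{-cL^2}$. Now $P\to\infty$ as $T\downarrow T_c$ by (C), while $P=O(d^{-5})<\Sigma$ at $2T_*$ by (B). A solution therefore exists.

Any stable solution has $T\ge T_*-o(1)$, so $P=\Sigma(T)$ is bounded away from zero. Equations (12) and (10) then force Eq. (26). The transferred power is thus $\Sigma(T_*)+o(1)$, of order one instead of order $d^{-5}$. This is an instance of the marginal-stability mechanism known in plasma transport [15].

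These results have definite limits. They are asymptotic in $d$ and are not uniform as $T\to0$. For $T=T_F$ and $d=5$, as used in Ref. [4], one finds $U=10^{1/4}v_F\approx1.8v_F$, but the correction in Eq. (10) is comparable to $U$. Our formulas are only indicative there, and they do not exclude a substantial plasmon contribution at such separations. We have also omitted phonon exchange, collisions and nonlinear plasmon interactions. Collisions will shift the threshold when they damp the plasmon faster than Landau damping does, and plasmon interactions may matter in the locked state.

In summary, we have solved the RPA energy-transfer problem for widely separated quantum wells over the entire stable range of drift. The rate is carried by the particle-hole continuum and obeys Eq. (12), with the closed form (15) at large drift. It shows no sign of the instability until exponentially close to the threshold (10), where it diverges. Within the energy-balance description, stronger driving heats identical layers just enough to keep them stable. The resulting law $T\propto v^4/nd$ could be tested by measuring the electron temperature of a strongly driven clean bilayer.

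## REFERENCES

1. B. N. Narozhny and A. Levchenko, Rev. Mod. Phys. **88**, 025003 (2016).
2. P. J. Price, Physica B **117–118**, 750 (1983).
3. A. I. Volokitin and B. N. J. Persson, Rev. Mod. Phys. **79**, 1291 (2007).
4. R. T. Senger and B. Tanatar, arXiv:cond-mat/0101037.
5. A. Kamenev, arXiv:1811.10187.
6. J. L. Wise, D. M. Basko, and F. W. J. Hekking, Phys. Rev. B **101**, 205411 (2020); arXiv:2002.00627.
7. A. Levchenko, S. Li, and A. V. Andreev, arXiv:2305.10674.
8. J. Peng and J.-S. Wang, arXiv:1805.09493.
9. B. Y.-K. Hu and J. W. Wilkins, Phys. Rev. B **43**, 14009 (1991).
10. A. Balassis and G. Gumbs, arXiv:1004.1665; D. Svintsov, arXiv:1908.02345.
11. T. A. Morgado and M. G. Silveirinha, Phys. Rev. Lett. **119**, 133901 (2017); see also the Comment by D. Svintsov and V. Ryzhii, arXiv:1812.03764.
12. B. Y.-K. Hu and K. Flensberg, in *Hot Carriers in Semiconductors*, edited by K. Hess *et al.* (Plenum, New York, 1996).
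13. D. Oue, J. B. Pendry, and M. G. Silveirinha, arXiv:2402.09074.
14. O. Penrose, Phys. Fluids **3**, 258 (1960); B. D. Fried and R. W. Gould, Phys. Fluids **4**, 139 (1961).
15. W. M. Manheimer and J. P. Boris, Comments Plasma Phys. Controlled Fusion **3**, 15 (1977).
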